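\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Ins}{\mathsf{Ins}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bx}{\mathbf{x}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A $(q,t)$-randomized Robinson--Schensted--Knuth correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a randomized Robinson--Schensted--Knuth (RSK) correspondence for Macdonald
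polynomials, defined on all nonnegative integer matrices. Its transition probabilities are
rational functions of $q$ and $t$, nonnegative for $0\le q,t<1$ and for $q,t>1$. It gives a
row and a column Markov dynamics on Macdonald processes, which at $t=0$ are the two
$q$-geometric dynamics of Matveev--Petrov. On permutations it is the $q\mathrm{RS}t$
correspondence of Aigner--Frieden.

The correspondence inserts boxes one at a time in a random order. The weights of the orders
are explicit but signed, and a rejection step removes the signs. The same construction gives
a $(q,t)$-analogue of the Bender--Knuth involution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The RSK correspondence can be computed one matrix entry at a time. In a growth diagram
\cite{Fomin}, an entry $m$ occupies a cell with partitions $\mu,\la,\rho$ at three corners,
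and a \emph{local rule} supplies the partition $\nu$ at the fourth. With a random matrix as
input, the columns of the diagram form a Markov dynamics on interlacing arrays which samples
Schur processes.

When Schur functions are deformed, the local rule becomes random. Following work on words
\cite{OP,BP}, Matveev and Petrov \cite{MP} found four such rules for $q$-Whittaker functions,
that is, for Macdonald functions at $t=0$. Two of them take arbitrary nonnegative integers as
input, and two dual ones take zeros and ones. They left general $(q,t)$ open
\cite[\S2.6.4]{MP}. The symmetry of their row rule was proved in \cite{Pei}, and a
Hall--Littlewood ($q=0$) rule was constructed by Bufetov and Matveev \cite{BM}. The
Yang--Baxter equation gives further rules on these two boundaries, see \cite{BuP} and the
survey \cite{Petrov}.

For general $(q,t)$, Aigner and Frieden \cite{AF} treated permutations. Frieden and
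Schreier-Aigner \cite{FS} treated the dual correspondence, which contains the case of words
and lifts both dual rules of \cite{MP}. They asked for the remaining case: an extension of
\cite{AF} to all nonnegative integer matrices which specializes to the rules of \cite{MP} and
\cite{BM}. The problem is stated as open in \cite{SV}. There it is shown to be equivalent,
provided certain limits exist, to lifting the Bender--Knuth involution.

In this paper we solve both problems, with nonnegative probabilities in the whole range of
parameters. The rule is described in \S\ref{sub:rule}, and the remaining results in
\S\ref{sub:other}.

\subsection{The $(q,t)$-randomized insertion}\label{sub:rule}

Write $\mu\prec\la$ if $\la/\mu$ is a horizontal strip. In one variable the skew Macdonald
polynomials are $P_{\la/\mu}(x)=\psi_{\la/\mu}x^{|\la/\mu|}$ and
$Q_{\la/\mu}(x)=\varphi_{\la/\mu}x^{|\la/\mu|}$. Put $g_m=(t;q)_m/(q;q)_m$. For partitions
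$\la,\rho$ and $k\ge0$ consider the weighted sets
\begin{align*}
\mathcal R_k&=\{(\mu,m)\colon \mu\prec\la,\ \mu\prec\rho,\ m\ge0,\ |\la\cap\rho|-|\mu|+m=k\},
& w(\mu,m)&=\psi_{\la/\mu}\varphi_{\rho/\mu}\,g_m,\\
\mathcal S_k&=\{\nu\colon \la\prec\nu,\ \rho\prec\nu,\ |\nu|-|\la\cup\rho|=k\},
& \bar w(\nu)&=\psi_{\nu/\rho}\varphi_{\nu/\la}.
\end{align*}
We assume that $|\la'_c-\rho'_c|\le1$ for all $c$, since otherwise both sets are empty.

\begin{definition}
A \emph{local rule} is a collection of matrices $\U=\U_{\la,\rho}$ on
$\mathcal R_k\times\mathcal S_k$, with row sums $1$, which satisfy the \emph{main equations}
\begin{equation}\label{main}
\sum_{(\mu,m)\in\mathcal R_k}w(\mu,m)\,\U(\mu,m\to\nu)=\bar w(\nu),\qquad\nu\in\mathcal S_k.
\end{equation}
\end{definition}

For $k=0$ both sets have one element. Let $k\ge1$. A pair $(\mu,m)$ has $k$ \emph{balls}: the
boxes of $(\la\cap\rho)/\mu$, and $m$ input balls, which we place in an extra row $0$. Our
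rule has three ingredients.

\smallskip
$\bullet$ \emph{Moving one ball.} We keep two partitions $\sigma\prec\kappa$. With
$n=\ell(\la\cap\rho)$ and $0\le l\le n$, let
\[
y_l=q^{-\kappa_{l+1}}t^l,\qquad z_l=q^{-\sigma_l}t^l\ \ (l\ge1),\qquad z_0=X,\qquad
\hat y_l=ty_l/q,\qquad \hat z_l=qz_l/t.
\]
All formulas containing $X$ are taken in the limit $X\to\infty$. For $0\le i,j\le n$ put
\begin{equation}\label{p}
p(i\to j)=\prod_{l\ne i}\frac{y_j-z_l}{\hat z_i-z_l}\prod_{l\ne j}\frac{\hat z_i-y_l}{y_j-y_l},
\qquad
\bar p(j\to i)=\prod_{l\ne j}\frac{z_i^{-1}-y_l^{-1}}{\hat y_j^{-1}-y_l^{-1}}
\prod_{l\ne i}\frac{\hat y_j^{-1}-z_l^{-1}}{z_i^{-1}-z_l^{-1}}.
\end{equation}
Insertion starts from $\sigma=\mu$, $\kappa=\la\cup\rho$. To \emph{insert} a ball of row $i$,
first add it to $\sigma$ (if $i\ge1$), and then add a box to row $j+1$ of $\kappa$ with
probability $p(i\to j)$. Extraction starts from $\sigma=\la\cap\rho$, $\kappa=\nu$, $m=0$. To
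\emph{extract} a box of row $j+1$, first remove it from $\kappa$. Then, with probability
$\bar p(j\to i)$, remove a box from row $i$ of $\sigma$, or increase $m$ by one if $i=0$.

\smallskip
$\bullet$ \emph{Weights of orders.} A ball in row $i\ge1$ and column $c$ has \emph{position}
$q^{-c}t^i$. So does a box of $\nu/(\la\cup\rho)$ in row $i+1\ge1$ and column $c$. The input
balls have positions $Xq^{-1},\dots,Xq^{-m}$ from left to right. For a list of positions
$\bx=(x_1,\dots,x_k)$ let
\[
\xi(\bx)=\prod_{r<s}\xi(x_r/x_s),\qquad\text{where}\qquad
\xi(u)=\frac{(1-qu)(1-tu/q)}{(1-u)(1-tu)}.
\]
Set $\omega_\epsilon(x_1)=1$, and for $k\ge2$
\begin{equation}\label{omega}
\omega_\epsilon(x_1,\dots,x_k)=
\frac{x_k\,\omega_\epsilon(x_1,\dots,x_{k-1})+\epsilon\,x_1\,\omega_\epsilon(x_2,\dots,x_k)}
{x_1+\dots+x_k}.
\end{equation}
Finally, define
\begin{equation}\label{pi}
\pi(\bx)=\frac{\omega_{-t}(\bx)\,\xi(\bx)}{(1-t)^{k-1}},\qquad
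\hat\pi(\bx)=\frac{(1+t)^{k-1}\omega_{t}(\bx)\,\xi(\bx)}{(1-t)^{2k-2}},\qquad
\pi^\pm=\frac{\hat\pi\pm\pi}2.
\end{equation}
These weights vanish unless the order is \emph{admissible}, meaning that each row is listed
from left to right. Let $Z^\pm$ be the sum of $\pi^\pm$ over all orders of the given balls or
boxes. We will see that $\pi^\pm\ge0$ and $Z^+=Z^-+1$.

\smallskip
$\bullet$ \emph{Rejection.} Given $(\mu,m)\in\mathcal R_k$, do the following.
\begin{enumerate}
\item Choose an order of the balls with probability $\pi^+/Z^+$ and insert them in this
order. Call the resulting partition $\nu$.
\item With probability $1/Z^+(\nu)$, stop and output $\nu$. Otherwise choose an order of the
boxes of $\nu/(\la\cup\rho)$ with probability $\pi^-/Z^-$, extract them starting from the
last one, and return to (1) with the resulting element of $\mathcal R_k$.
\end{enumerate}
Let $\U(\mu,m\to\nu)$ be the probability of the output $\nu$. When the parameters matter we
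write $\U[q,t]$.

\begin{theorem}\label{thm:main}
The algorithm stops almost surely, and $\U$ is a local rule. Its entries are rational
functions of $q,t$ which are nonnegative and continuous on $[0,1)^2$ and on $(1,\infty]^2$.
Moreover:
\begin{enumerate}
\item $\U_{\la,\rho}=\U_{\rho,\la}$.
\item For $\la=\rho$ and $k=1$, $\U$ is the $q\mathrm{RS}t$ rule of \cite{AF}.
\item For $0\le q<1$, $\U[q,0]$ and $\U[q^{-1},\infty]$ are the local rules of the dynamics
$\mathscr Q^q_{\mathrm{row}}[\al]$ and $\mathscr Q^q_{\mathrm{col}}[\al]$ of \cite{MP}. In
particular, $\U[0,0]$ and $\U[\infty,\infty]$ are the classical row and column RSK.
\end{enumerate}
\end{theorem}

Applied in every cell of a growth diagram, $\U$ turns a nonnegative integer matrix into a
random pair of semistandard tableaux of the same shape. By (1), transposing the matrix
exchanges the tableaux. By (2), we recover $q\mathrm{RS}t$ on permutation matrices. The proof
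of \eqref{main} uses only the product formulas for $\psi$ and $\varphi$, so it derives the
Cauchy identity from the tableau formula for Macdonald polynomials.

Now fix $0\le q,t<1$ and $\al,a_1,\dots,a_N>0$ with $\al a_j<1$. Let
$\varnothing=\la^{(0)}\prec\la^{(1)}\prec\dots\prec\la^{(N)}$ be an interlacing array. Draw
independent inputs with
\[
\mathrm{Prob}(m_j=m)=g_m(\al a_j)^m\,\frac{(\al a_j;q)_\infty}{(t\al a_j;q)_\infty}.
\]
Put $\nu^{(0)}=\varnothing$, and for $j=1,\dots,N$ draw $\nu^{(j)}$ from
$\U_{\la^{(j)},\nu^{(j-1)}}(\la^{(j-1)},m_j\to\cdot)$. Denote this Markov step by
$\mathscr Q^{q,t}_{\mathrm{row}}[\al]$ if $\U[q,t]$ is used, and by
$\mathscr Q^{q,t}_{\mathrm{col}}[\al]$ if $\U[q^{-1},t^{-1}]$ is used.

\begin{theorem}\label{thm:process}
Each of these two dynamics maps the Macdonald process \cite{BC} with weights proportional to
\[
P_{\la^{(1)}}(a_1)P_{\la^{(2)}/\la^{(1)}}(a_2)\cdots P_{\la^{(N)}/\la^{(N-1)}}(a_N)\,
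Q_{\la^{(N)}}(\mathbf A)
\]
to the Macdonald process in which the specialization $\mathbf A$ is replaced by
$\mathbf A\cup(\al)$.
\end{theorem}

At $t=0$ this is the theorem of \cite{MP} for the two dynamics that add a usual parameter.

\begin{remark}
Once the Cauchy identity is known, one can satisfy \eqref{main} trivially, by drawing $\nu$
from $\mathcal S_k$ with probability proportional to $\bar w$. That choice ignores $\mu$ and
has neither property (2) nor property (3).
\end{remark}

\subsection{Other results}\label{sub:other}

$\bullet$ A single round of insertion, with the signed weights $\pi$ on the orders, is already
a local rule (Theorem \ref{thm:signed}). It has a closed formula and properties (1)--(3), but
some of its entries are negative. No choice of probabilities on the orders can replace the
rejection step (Remark \ref{rmk:necessary}).

$\bullet$ We obtain a $(q,t)$-Bender--Knuth correspondence with nonnegative probabilities
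(Corollary \ref{cor:BK}).

$\bullet$ We do not claim that $\U$ itself reduces to the rule of \cite{BM} as $q\to\infty$.
A modification of $\U$ does, and it keeps (1)--(3), rationality and nonnegativity
(Proposition \ref{prop:HL}). This modification is a soft interpolation and is not canonical.

\smallskip
The entries of $\U$ are absorption probabilities of an explicit finite Markov chain, and we
have no product formula for them. Markovian one-dimensional marginals and polymer limits,
which \cite{MP} obtain at $t=0$, are not addressed here for $t>0$.

The one-ball rule and its proof by Lagrange interpolation are taken from \cite{AF}. The
identity which we refine in \S\ref{sec:signed} is due to Ruijsenaars \cite{Rui}. Its relation
to shuffle algebras is known from \cite{FHHSY}, and the product that we use is a form of the
shuffle product for quantum toroidal $\mathfrak{gl}_2$, cf.\ \cite{FT,Neg}. No results about
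these algebras are needed. The rejection step is a probabilistic form of the involution
principle of Garsia and Milne \cite{GM}. The main new ingredient is the family of weights
\eqref{omega} together with Proposition \ref{prop:key}.

\subsection{Outline}

In \S\ref{sec:columns} we rewrite the main equations in terms of subsets of columns. In
\S\ref{sec:signed} we solve them with signs, for generic variables. In \S\ref{sec:positive} we
return to partitions and remove the signs. The degenerations are identified in
\S\ref{sec:degenerations}.

\section{The main equations in column coordinates}\label{sec:columns}

Let $0<q,t<1$ in this section. We will often use
\begin{equation}\label{xisym}
\xi\bigl(1/(tu)\bigr)=\xi(u).
\end{equation}
Given variables $x_c$ and disjoint index sets $A,B$, we write
$\xi(A,B)=\prod_{c\in A,\,d\in B}\xi(x_c/x_d)$, and likewise for other functions in place
of $\xi$.

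\subsection{Branching coefficients}

Let $b_\la(s)=(1-q^{a}t^{\ell+1})/(1-q^{a+1}t^{\ell})$ for a box $s\in\la$ with arm $a$ and
leg $\ell$. Let $b_\la(s)=1$ for $s\notin\la$, and $b_\la=\prod_sb_\la(s)$. By
\cite[VI.6]{Mac}, $\varphi_{\la/\mu}$ is the product of $b_\la(s)/b_\mu(s)$ over the columns
that meet $\la/\mu$, and $\psi_{\la/\mu}=\varphi_{\la/\mu}b_\mu/b_\la$.

\begin{lemma}\label{lem:psi}
Let $\mu\prec\la$, let $\theta$ be the set of columns meeting $\la/\mu$, and let
$x_c=q^{-c}t^{\mu'_c}$. Then
\[
\varphi_{\la/\mu}=\prod_{c<d,\ c\in\theta,\ d\notin\theta}\xi(x_c/x_d),\qquad
\psi_{\la/\mu}=\prod_{c<d,\ c\notin\theta,\ d\in\theta}\xi(x_d/x_c).
\]
\end{lemma}

\begin{proof}
Grouping the boxes of column $c$ by arm length gives
\[
\prod_{s\text{ in column }c}b_\mu(s)=\frac{(t;t)_\infty}{(q;t)_\infty}\prod_{d>c}F(x_c/x_d),
\qquad F(u)=\frac{(u;t)_\infty(tu;t)_\infty}{(qu;t)_\infty(tu/q;t)_\infty}.
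\]
Passing from $\mu$ to $\la$ multiplies $x_c$ by $t$ for $c\in\theta$. Both formulas now follow
from $F(tu)/F(u)=\xi(u)$ and \eqref{xisym}.
\end{proof}

\subsection{Free columns}

Fix $\la,\rho$. Put $h_c=\min(\la'_c,\rho'_c)$ and $x_c=q^{-c}t^{h_c}$. Call a column $c$
\emph{free} if $\la'_c=\rho'_c$, and let $I_\infty$ be the set of free columns. The free
columns of height $l$ form an interval, which we call \emph{block} $l$. Block $0$ is infinite.

A partition $\mu\prec\la,\rho$ is obtained from $\la\cap\rho$ by removing a box from each
column of a set $R_\mu\subset I_\infty$. The possible sets consist of a right end of each
finite block. A partition $\nu\succ\la,\rho$ is obtained from $\la\cup\rho$ by adding a box to
each column of a finite set $S_\nu\subset I_\infty$. The possible sets consist of a left end
of each block.

\begin{lemma}\label{lem:free}
There is $C>0$, depending only on $\la,\rho,q,t$, such that
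\[
\psi_{\la/\mu}\varphi_{\rho/\mu}=C\,\xi(I_\infty\setminus R_\mu,R_\mu),\qquad
\psi_{\nu/\rho}\varphi_{\nu/\la}=C\,\xi(S_\nu,I_\infty\setminus S_\nu).
\]
\end{lemma}

\begin{proof}
Let $I_\la$ be the set of columns that are longer in $\la$ than in $\rho$, and define $I_\rho$
symmetrically. The strips $\la/\mu$, $\rho/\mu$, $\nu/\rho$, $\nu/\la$ occupy the columns
$R_\mu\cup I_\la$, $R_\mu\cup I_\rho$, $S_\nu\cup I_\la$, $S_\nu\cup I_\rho$. The variables of
$\mu$ are $x_c/t$ on $R_\mu$, those of $\la$ are $tx_c$ on $I_\la$, and those of $\rho$ are
$tx_c$ on $I_\rho$. All other variables equal $x_c$.

Apply Lemma \ref{lem:psi} and \eqref{xisym} to each pair $c<d$. The pairs of free columns give
the displayed products. Any other pair contributes $\xi(x_d/x_c)$ if $c\notin I_\la$ and
$d\in I_\la$, and contributes $\xi(x_c/x_d)$ if $c\in I_\rho$ and $d\notin I_\rho$. It
contributes nothing else. These factors are the same in both formulas and do not depend on
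$R_\mu$ or $S_\nu$. Their product is $C$.
\end{proof}

\section{A signed coupling of subsets}\label{sec:signed}

In this section $I$ is a finite set, and $q$, $t$, $\epsilon$ and $x_c$ ($c\in I$) are
indeterminates. We couple the weights $\xi(I\setminus R,R)$ and $\xi(S,I\setminus S)$ on the
$k$-element subsets of $I$. Put
\[
\zeta(u)=\frac{1-qu}{1-u},\qquad
\chi(u)=\frac{\xi(u)}{\zeta(u)^2}=\frac{(1-u)(1-tu/q)}{(1-qu)(1-tu)},\qquad
f(u,v)=\frac{(1-q)(1-t)uv}{(u-qv)(u-tv)}.
\]

\subsection{Moving the balls one at a time}

For $i,j\in J\subseteq I$ let
\begin{equation}\label{pJ}
p_J(i\to j)=\prod_{l\in J\setminus i}\frac{x_l-qx_j}{x_l-qx_i/t}
\prod_{l\in J\setminus j}\frac{x_l-x_i/t}{x_l-x_j}.
\end{equation}
Let $\bar p_J(j\to i)$ be $p_J(j\to i)$ with all the $x_l$ inverted.

\begin{lemma}\label{lem:one}
We have $\sum_jp_J(i\to j)=\sum_i\bar p_J(j\to i)=1$, and
\[
\xi(J\setminus i,i)\,p_J(i\to j)=q^{1-|J|}f(x_i,x_j)\,\zeta(J\setminus i,i)\,
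\zeta(j,J\setminus j)=\xi(j,J\setminus j)\,\bar p_J(j\to i).
\]
\end{lemma}

\begin{proof}
For the sums, interpolate the polynomial $\prod_{l\in J\setminus i}(x_l-qu)$ at the nodes
$u=x_j$, $j\in J$, and evaluate at $u=x_i/t$. The first equality follows from
$\xi(x_l/x_i)=q^{-1}\zeta(x_l/x_i)\frac{x_l-qx_i/t}{x_l-x_i/t}$. The middle expression is
unchanged when the variables are inverted and $i,j$ are exchanged. This gives the second
equality.
\end{proof}

Let $\bi=(i_1,\dots,i_k)$ and $\bj=(j_1,\dots,j_k)$ be orderings of subsets $R$ and $S$. Write
$u_s=x_{i_s}$, $v_s=x_{j_s}$, and
$J_s=I\setminus\{j_1,\dots,j_{s-1},i_{s+1},\dots,i_k\}$. Put
\[
p(\bi\to\bj)=\prod_sp_{J_s}(i_s\to j_s),\qquad
\bar p(\bj\to\bi)=\prod_s\bar p_{J_s}(j_s\to i_s)
\]
if $j_r\ne i_s$ for all $r<s$, and let both be $0$ otherwise. By Lemma \ref{lem:one}, the
first sums to $1$ over all lists $\bj$, and the second over all lists $\bi$.

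\begin{lemma}\label{lem:path}
We have
\begin{equation}\label{path}
\xi(I\setminus R,R)\,\xi(x_\bi)\,p(\bi\to\bj)=\xi(S,I\setminus S)\,\xi(x_\bj)\,\bar p(\bj\to\bi).
\end{equation}
Both sides equal
$q^{-k(|I|-k)}\zeta(I\setminus R,R)\,\zeta(S,I\setminus S)\,\mathcal K(u;v)$, where
\[
\mathcal K(u;v)=\prod_sf(u_s,v_s)\prod_{r<s}\zeta(u_r/u_s)\,\zeta(v_r/v_s)\,\chi(v_r/u_s).
\]
\end{lemma}

\begin{proof}
If $j_r=i_s$ for some $r<s$, all three expressions vanish, because $\chi(1)=0$. Otherwise
$J_s\setminus i_s$ is obtained from $I\setminus R$ by adding the $i_r$ and removing the $j_r$
with $r<s$. Hence
\[
\xi(J_s\setminus i_s,i_s)=\xi(I\setminus R,i_s)\prod_{r<s}\frac{\xi(u_r/u_s)}{\xi(v_r/u_s)},
\qquad
\xi(j_s,J_s\setminus j_s)=\xi(j_s,I\setminus S)\prod_{r>s}\frac{\xi(v_s/v_r)}{\xi(v_s/u_r)},
\]
where the second formula is proved in the same way. The same formulas hold for $\zeta$. Now
multiply the identities of Lemma \ref{lem:one} over $s$, and multiply the result by
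$\prod_{r<s}\xi(v_r/u_s)$.
\end{proof}

\subsection{A commutation relation}

Let $\mathcal A_k$ be the space of rational functions that are symmetric in $u_1,\dots,u_k$
and, separately, in $v_1,\dots,v_k$. For $F\in\mathcal A_k$ and $G\in\mathcal A_l$ define
\[
F*G=\sum_{A,B}F(u_A;v_B)\,G(u_{A^c};v_{B^c})
\prod_{\substack{r\in A\\ s\notin A}}\zeta(u_r/u_s)
\prod_{\substack{r\in B\\ s\notin B}}\zeta(v_r/v_s)
\prod_{\substack{r\in B\\ s\notin A}}\chi(v_r/u_s),
\]
where $A,B$ run over the $k$-element subsets of $\{1,\dots,k+l\}$. This product is
associative. The operators $D_u$ and $D_v$ of multiplication by $\sum_su_s$ and $\sum_sv_s$
are commuting derivations of it. Let $E_u=D_uf$ and $E_v=D_vf$, which lie in $\mathcal A_1$.

\begin{lemma}\label{lem:two}
$E_u*E_v=E_v*E_u$.
\end{lemma}

\begin{proof}
After clearing denominators, we must show that the polynomial
\[
C=(u_1v_2-u_2v_1)(u_2-qu_1)(v_2-qv_1)(u_2-v_1)(qu_2-tv_1)(u_1-qv_2)(u_1-tv_2)
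\]
becomes zero when antisymmetrized in both $u_1,u_2$ and $v_1,v_2$. Call the
antisymmetrization $A$, and let $C'$ be $C$ with $u_1,u_2$ exchanged. The degree of $A$ in
$u_1$ is at most $4$.

The coefficients of $u_1^4$ and $u_1^0$ in $C-C'$ are $-q$ and $-qtu_2^2v_1v_2$ times
\begin{multline*}
(v_2-qv_1)\bigl[v_2(u_2-v_1)(qu_2-tv_1)-v_1(u_2-qv_2)(u_2-tv_2)\bigr]\\
=(v_2-qv_1)(qv_2-v_1)(u_2^2-tv_1v_2).
\end{multline*}
This is symmetric in $v_1,v_2$. So $A/u_1$ is a polynomial of degree at most $2$ in $u_1$.

At $u_2=qu_1$ we have $C=0$ and
\[
C'=q(1-q^2)u_1^2\,(v_2-qv_1)(qv_2-v_1)\prod_{s=1,2}(u_1-v_s)(qu_1-tv_s),
\]
which is again symmetric in $v_1,v_2$. So $A$ vanishes at $u_1=u_2/q$. By antisymmetry it also
vanishes at $u_1=qu_2$ and at $u_1=u_2$. Therefore $A=0$.
\end{proof}

\subsection{Weighting the orders}

The next statement says that the weights $\omega_\epsilon$ may be placed on either end of the
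insertion.

\begin{proposition}\label{prop:key}
For all $k$-element subsets $R,S\subseteq I$,
\begin{equation}\label{key}
\xi(I\setminus R,R)\sum_{\bi,\bj}\omega_\epsilon(x_\bi)\,\xi(x_\bi)\,p(\bi\to\bj)
=\xi(S,I\setminus S)\sum_{\bi,\bj}\omega_\epsilon(x_\bj)\,\xi(x_\bj)\,\bar p(\bj\to\bi),
\end{equation}
where $\bi$ and $\bj$ run over the orderings of $R$ and $S$.
\end{proposition}

\begin{proof}
Put $T_uG=G*E_u+\epsilon E_u*G$ and $T_vG=G*E_v+\epsilon E_v*G$. By Lemma \ref{lem:two}, the
operators $T_u$ and $T_v$ commute, and $T_uE_v=T_vE_u$. Define $G_k\in\mathcal A_k$ by $G_1=f$
and $D_uG_k=T_uG_{k-1}$. We claim that also $D_vG_k=T_vG_{k-1}$ for all $k\ge2$.

Since $D_vE_u=D_uE_v$, the Leibniz rule gives
\[
D_u(D_vG_k-T_vG_{k-1})=D_vT_uG_{k-1}-D_uT_vG_{k-1}=T_uD_vG_{k-1}-T_vD_uG_{k-1}.
\]
For $k=2$ the right-hand side is $T_uE_v-T_vE_u=0$. For $k\ge3$ it is
$(T_uT_v-T_vT_u)G_{k-2}=0$ by induction. As $D_u$ is injective, the claim follows.

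Unfold the two recursions and compare with \eqref{omega}. This shows that $G_k$ is the sum of
$\omega_\epsilon(u)\mathcal K(u;v)$ over all permutations of the $u$'s and of the $v$'s, and
also the sum of $\omega_\epsilon(v)\mathcal K(u;v)$. No term has a pole at $u_r=v_s$. So we
may substitute $u=x_R$, $v=x_S$ and apply Lemma \ref{lem:path}.
\end{proof}

\begin{lemma}\label{lem:sum}
The sum of $\pi$ over all orderings of $x_1,\dots,x_k$ equals $1$.
\end{lemma}

\begin{proof}
Let $A=\{1,\dots,k\}$. By \eqref{omega} and induction on $k$, it suffices to show that
\begin{equation}\label{res}
\sum_{i\in A}x_i\bigl[\xi(A\setminus i,i)-t\,\xi(i,A\setminus i)\bigr]=(1-t)\sum_{i\in A}x_i.
\end{equation}
We have $\xi(u)=1+\frac{\beta u}{(1-u)(1-tu)}$ with $\beta=(1-q)(1-t/q)$. Hence the residues
of $\prod_l\xi(u/x_l)$ add up to $\beta t^{-1}\sum_lx_l$. The residue at $u=x_i$ is
$-\frac{\beta x_i}{1-t}\xi(i,A\setminus i)$. By \eqref{xisym}, the residue at $u=x_i/t$ is
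$\frac{\beta x_i}{t(1-t)}\xi(A\setminus i,i)$. This proves \eqref{res}.
\end{proof}

\section{The nonnegative rule}\label{sec:positive}

\subsection{Return to partitions}\label{sub:return}

Fix $\la,\rho,k$ and $L\ge\max(\la_1,\rho_1)+2k$. Let $I$ be the set of free columns $c\le L$.
In \eqref{path}, \eqref{key} and Lemma \ref{lem:sum}, substitute $x_c=q^{-c}t^{h_c}$. The
denominators are $x_c-x_d$, $x_c-tx_d$ and $qx_c-tx_d$ with $c\ne d$, and sums of variables.
None of them becomes zero in $\mathbb Q(q,t)$, because $h_c$ is weakly decreasing.

Neighbors $c,c+1$ in a block satisfy $\xi(x_{c+1}/x_c)=\xi(q^{-1})=0$. So the left-hand side
of \eqref{path} vanishes unless $R$ consists of right ends of blocks and $\bi$ increases
within each block. The right-hand side vanishes unless $S$ consists of left ends and $\bj$
increases within each block. Only such lists remain in \eqref{key}. The remaining sets $S$ are
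the $S_\nu$ with $\nu\in\mathcal S_k$. The remaining sets $R$ are
$R_\mu\cup\{L-m+1,\dots,L\}$ with $(\mu,m)\in\mathcal R_k$. The remaining orderings are the
admissible ones.

For these lists every factor $\xi$ has the form
\begin{equation}\label{xipos}
\xi(q^at^b)=\frac{(1-q^{a+1}t^b)(1-q^{a-1}t^{b+1})}{(1-q^at^b)(1-q^at^{b+1})},
\qquad a\ge1,\ b\ge0.
\end{equation}
Indeed, for $c<d$ the ratio $x_c/x_d$ is such a monomial. The factor $\xi(x_d/x_c)$ occurs
only for columns in different blocks, and it equals $\xi(x_c/(tx_d))$. The expression
\eqref{xipos} is invariant under $(q,t)\mapsto(q^{-1},t^{-1})$. It is positive and continuous
on $[0,1)^2$ and on $(1,\infty]^2$.

At step $s$, the part of block $l$ that lies in $J_s$ is the interval
$\kappa_{l+1}<c\le\sigma_l$. Here $\sigma,\kappa$ are as in \S\ref{sub:rule}, and $\sigma_0$
is $L$ minus the number of input balls still waiting. Let $i_s$ and $j_s$ lie in blocks $i$
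and $j$. They are the last column of the former interval and the first column of the latter.
The products in \eqref{pJ} telescope within each interval, and turn $p_{J_s}$ and
$\bar p_{J_s}$ into \eqref{p} with $z_0=q^{-\sigma_0}$. An empty interval has $y_l=z_l$. Its
factors in \eqref{p} cancel, and it is chosen with probability $0$.

Let $\varpi$ be one of $\pi,\pi^+,\pi^-$. Denote by $\Ins_\varpi(\mu,m\to\nu)$ the sum, over
admissible orders of the balls, of $\varpi$ times the probability that insertion in this order
produces $\nu$. Define $\Ext_\varpi(\nu\to\mu,m)$ in the same way, using orders of boxes and
extraction.

\begin{theorem}\label{thm:signed}
The following identity holds in $\mathbb Q(q,t)$:
\begin{equation}\label{balance}
w(\mu,m)\,\Ins_\varpi(\mu,m\to\nu)=\bar w(\nu)\,\Ext_\varpi(\nu\to\mu,m).
\end{equation}
The matrix $\Ins_\pi$ is a local rule.
\end{theorem}

\begin{proof}
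It suffices to take $0<q,t<1$. Let $L\to\infty$ in \eqref{key}, which amounts to $X\to\infty$.
By Lemma \ref{lem:free}, $C\,\xi(S,I\setminus S)\to\bar w(\nu)$. The $r$-th input ball
contributes to $\xi(I\setminus R,R)$ a factor tending to
$\prod_{d\ge r}\xi(q^d)=(1-tq^{r-1})/(1-q^r)$. These factors multiply to $g_m$, so
$C\,\xi(I\setminus R,R)\to w(\mu,m)$. Each $\varpi$ is a linear combination of $\omega_t\xi$
and $\omega_{-t}\xi$ whose coefficients depend only on $k$ and $t$. This proves
\eqref{balance}.

By Lemma \ref{lem:sum}, the rows of $\Ins_\pi$ and of $\Ext_\pi$ sum to $1$. Summing
\eqref{balance} over $(\mu,m)$ gives \eqref{main}.
\end{proof}

\subsection{Positivity of the ingredients}

\begin{lemma}\label{lem:pos}
The functions $p$, $\bar p$ and $\pi^\pm$ are nonnegative and continuous on $[0,1)^2$ and on
$(1,\infty]^2$, and $Z^+=Z^-+1$. Moreover, $\pi^-=0$ if $k=1$, or $t=0$, or $t=\infty$.
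\end{lemma}

\begin{proof}
First let $0<q,t<1$ and let $L$ be finite. Discard the empty intervals. The segments
$[y_l,z_l]$ are then disjoint. The points $z_i$ and $\hat z_i$ both lie strictly between $y_i$
and the next larger $y_l$, if there is one, and both exceed $y_i$ in any case. Up to a factor
independent of $j$,
\begin{equation}\label{shape}
p(i\to j)\quad\text{equals}\quad
\frac{\prod_l(y_j-z_l)}{\prod_{l\ne j}(y_j-y_l)}\cdot\frac1{(y_j-z_i)(y_j-\hat z_i)}.
\end{equation}
For every $j$ the first fraction is negative and the second is positive. Since
$\sum_jp(i\to j)=1$, we get $p\ge0$. Then $\bar p\ge0$ by Lemma \ref{lem:one} and
\eqref{xipos}. Both inequalities persist as $L\to\infty$.

Because $\sigma\prec\kappa$, each nonzero limit in \eqref{p} is a signed monomial times a
ratio of two products of equally many factors $1-q^at^b$ with $a,b\ge0$. It therefore has the
same sign on $(0,1)^2$ and on $(1,\infty)^2$. Being a probability, it is bounded. So the
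monomial has no pole on the boundary, and continuity follows.

The function $\omega_\epsilon$ is a polynomial of degree at most $k-1$ in $\epsilon$. Its
coefficients are sums of products of ratios $x_r/(x_a+\dots+x_b)$ with $a\le r\le b$. These
ratios lie in $[0,1]$. They are continuous up to the boundary, since any two finite positions
differ by a monomial whose exponents have the same sign. Thus $|\omega_{-t}|\le\omega_t$, and
$|1-t|\le1+t$ gives $|\pi|\le\hat\pi$.

At $t=0$ only the constant term in $\epsilon$ survives in \eqref{pi}. At $t=\infty$ only the
term of degree $k-1$ survives. In both cases $\pi=\hat\pi$, as it does for $k=1$. Finally,
$Z^+-Z^-=1$ is Lemma \ref{lem:sum}.
\end{proof}

\subsection{Removing the signs}

\begin{lemma}\label{lem:reject}
Let $w,\bar w$ be positive weights on finite sets $\mathcal R,\mathcal S$. Let $K^\pm$ be
nonnegative matrices on $\mathcal R\times\mathcal S$, with row sums $r^\pm$ and column sums
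$c^\pm$, such that $r^+-r^-=w$ and $c^+-c^-=\bar w$. Put
\[
F(a,b)=\frac{K^+(a,b)}{r^+(a)},\qquad B(b,a)=\frac{K^-(a,b)}{c^+(b)},\qquad
T=\operatorname{diag}\Bigl(\frac{\bar w}{c^+}\Bigr).
\]
Then $U=\sum_{s\ge0}(FB)^sFT=(1-FB)^{-1}FT$ is a stochastic matrix, and $wU=\bar w$.
\end{lemma}

\begin{proof}
We have $F\mathbf 1=\mathbf 1$ and $B\mathbf 1=\mathbf 1-T\mathbf 1$. So the row sums of $FB$
are less than $1$, and the series converges. Also $FT\mathbf 1=(1-FB)\mathbf 1$, whence
$U\mathbf 1=\mathbf 1$. Next, $r^+F=c^+$ and $c^+B=r^-$, so $r^+(1-FB)=w$. Therefore
$wU=r^+FT=\bar w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for (2) and (3)]
Let $(q,t)$ lie in $(0,1)^2$ or in $(1,\infty)^2$, so that $w,\bar w>0$. Let $K^\pm$ be the
two sides of \eqref{balance} for $\varpi=\pi^\pm$. Then $r^\pm=wZ^\pm$ and
$c^\pm=\bar wZ^\pm$. By Lemma \ref{lem:pos}, Lemma \ref{lem:reject} applies, with
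\[
F=\frac{\Ins_{\pi^+}}{Z^+(\mu,m)},\qquad B=\frac{\Ext_{\pi^-}}{Z^+(\nu)},\qquad
T=\operatorname{diag}\Bigl(\frac1{Z^+(\nu)}\Bigr).
\]
These matrices describe step (1), a rejection in step (2), and stopping. Hence the algorithm
stops almost surely, and $\U=(1-FB)^{-1}FT$ is a nonnegative local rule with rational entries.

The matrices $F,B,T$ are continuous on $[0,1)^2$ and on $(1,\infty]^2$, and the diagonal of
$T$ is positive there. So $\U$ is continuous as well. These matrices depend on $\la,\rho$ only
through $\la\cap\rho$ and $\la\cup\rho$, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process}]
Inverting $q$ and $t$ multiplies both $w$ and $\bar w$ by $(q/t)^{|\nu/\la|}$. So
$\U[q^{-1},t^{-1}]$ also satisfies the main equations with parameters $(q,t)$. The cases $q=0$
and $t=0$ follow by continuity. For either rule, \eqref{main} can be written as
\[
\sum_{\mu,m}P_{\la/\mu}(a_j)\,Q_{\rho/\mu}(\al)\,g_m(\al a_j)^m\,\U(\mu,m\to\nu)
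=P_{\nu/\rho}(a_j)\,Q_{\nu/\la}(\al).
\]
Multiply $\prod_jP_{\la^{(j)}/\la^{(j-1)}}(a_j)$ by the transition probability, and use this
identity for $j=1,\dots,N$ in turn to sum over $\la^{(j-1)}$ and $m_j$. The result is
\[
Q_{\nu^{(N)}/\la^{(N)}}(\al)\prod_{j=1}^N
\frac{(\al a_j;q)_\infty}{(t\al a_j;q)_\infty}\,P_{\nu^{(j)}/\nu^{(j-1)}}(a_j).
\]
It remains to multiply by $Q_{\la^{(N)}}(\mathbf A)$ and sum over $\la^{(N)}$.
\end{proof}

\begin{remark}\label{rmk:necessary}
Let $\la=\rho=(1)$ and $k=2$. Only the pair $(\varnothing,1)$ has two admissible orders. It
produces $\nu=(3)$ with probability $q(1-t)/(1-q^2t)$ if the input ball goes last, and with
$q$ times this probability if it goes first. So \eqref{main} determines the weights of the two
orders. By Theorem \ref{thm:signed} they are $1/(1-t)$ and $-t/(1-t)$. Thus, for $t>0$, one
round of insertion in a random order never gives a local rule.

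The signs also do not cancel in $\Ins_\pi$. For $\la=\rho=(2)$, formulas \eqref{p} show that
$\Ins_\pi((1),1\to(2,2))$ tends to $t/(1-t)$ as $q\to0$. This exceeds $1$ for $t>1/2$.
\end{remark}

\subsection{The Bender--Knuth correspondence}

\begin{corollary}\label{cor:BK}
Fix $\mu\subseteq\nu$ and $r\ge0$. Give each $\la$ with $\mu\prec\la\prec\nu$ the weight
$\psi_{\la/\mu}\psi_{\nu/\la}$. For $0<q,t<1$ there is a stochastic matrix, with entries
rational in $q,t$, which carries these weights on $\{|\nu/\la|=r\}$ to the same weights on
$\{|\la/\mu|=r\}$.
\end{corollary}

\begin{proof}
Let $I$ be the set of columns containing exactly one box of $\nu/\mu$, and let
$x_c=q^{-c}t^{\mu'_c}$. The columns of $I$ of equal height again form intervals. Let
$S\subseteq I$ be the set of columns in which the box belongs to $\la$, and let
$R=I\setminus S$. Then $S$ consists of left ends of blocks and $R$ of right ends.

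Apply Lemma \ref{lem:psi} to a pair $c<d$ with exactly one column in $I$. The pair contributes
$\xi(x_d/x_c)$ if column $c$ has no box of $\nu/\mu$ or column $d$ has two, and contributes
$1$ otherwise. Pairs outside $I$ do not depend on $S$ either. So the weight of $\la$ is a
constant times $\xi(S,I\setminus S)=\xi(I\setminus R,R)$.

The two sets of partitions in the statement are $\{|R|=k\}$ and $\{|S|=k\}$ for the same $k$.
For finite $I$, the arguments of \S\ref{sub:return} and Lemma \ref{lem:pos} use only that
heights decrease and blocks are intervals. So \eqref{key} and Lemma \ref{lem:reject} give the
required matrix, with no passage to a limit.
\end{proof}

\section{Degenerations}\label{sec:degenerations}

If $k=1$, $t=0$ or $t=\infty$, then $\pi^-=0$ by Lemma \ref{lem:pos}. No rejection occurs, and
$\U=\Ins_\pi$. We identify this rule in each case, which completes the proof of
Theorem \ref{thm:main}.

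\subsection{Permutations}

Let $\la=\rho$ and $k=1$, so that $\sigma=\kappa=\la$. Let $\nu/\la$ lie in row $j+1$. In
\cite{AF} the input ball produces $\nu$ with probability
\[
t^j\prod_{s\text{ in the row of }\nu/\la}\frac{1-q^{a}t^{\ell+1}}{1-q^{a+1}t^{\ell+1}}
\prod_{s\text{ in the column of }\nu/\la}\frac{1-q^{a+1}t^{\ell}}{1-q^{a+1}t^{\ell+1}},
\]
where $s\in\la$ has arm $a$ and leg $\ell$. The first product telescopes to
$\prod_{l>j}\frac{y_j-z_l}{y_j-y_l}$, and the remaining factors equal
$\prod_{l=1}^j\frac{y_j-z_l}{y_j-y_{l-1}}$. Together they give $p(0\to j)$.

For a ball in row $i\ge1$, the probability in \cite{AF} is the previous one divided by
$(1-y_j/z_i)(1-y_j/\hat z_i)$, times a factor independent of $j$. By \eqref{shape} the same is
true of $p(i\to j)$. Both sum to $1$, so they agree. This proves (2).

\subsection{Row insertion at $t=0$}

Let $0<q<1$; the case $q=0$ follows by continuity. For $0\le A,c\le B\le\infty$ put
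\[
H_B(r\mid A,c)=q^{(A-r)(c-r)}
\frac{(q;q)_A(q;q)_c(q;q)_{B-A}(q;q)_{B-c}}
{(q;q)_r(q;q)_{A-r}(q;q)_{c-r}(q;q)_{B-A-c+r}(q;q)_B}.
\]
This is the distribution $\boldsymbol\varphi_{q^{-1},q^A,q^B}(c-r\mid c)$ of
\cite[\S6.1]{MP}. It is symmetric in $A$ and $c$.

\begin{lemma}\label{lem:urn}
Perform $c$ trials, where trial $s$, after $r'$ earlier successes, succeeds with probability
$(1-q^{A-r'})/(1-q^{B-s+1})$. Then the number of successes has the law $H_B(\cdot\mid A,c)$.
\end{lemma}

\begin{proof}
A sequence with $r$ successes has probability
$(q^A;q^{-1})_r(q^{B-A};q^{-1})_{c-r}/(q^B;q^{-1})_c$ times the product of $q^{A-r'}$ over the
failures. These products sum to $q^{(A-r)(c-r)}\binom cr_q$.
\end{proof}

Put $A_i=\la_i-\mu_i$, $c_i=\rho_i-\mu_i$ and $B_i=\mu_{i-1}-\mu_i$, with $\mu_0=\infty$. In
our notation, the row rule of \cite[\S6.2]{MP} draws independent variables $r_i$ with laws
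$H_{B_i}(\cdot\mid A_i,c_i)$, and sets
\begin{equation}\label{MProw}
\nu_i=\la_i+c_i-r_i+r_{i-1},\qquad r_0=m.
\end{equation}

At $t=0$ we have $\pi(\bx)=\xi(\bx)\prod_sx_s/(x_1+\dots+x_s)$. This vanishes if some ball is
preceded by a ball from a row with a smaller number. So the rows are inserted in the order
$n,n-1,\dots,0$.

Write $\gamma_l=\sigma_l-\kappa_{l+1}$, $\gamma_0=\infty$, and $d=\kappa_i-\sigma_i+1$. As
$t\to0$, the points $y_l,z_l$ have order $t^l$, and $\hat z_i$ has order $t^{i-1}$. Formula
\eqref{p} gives $p(0\to0)=1$, and for $i\ge1$
\[
p(i\to i)=\frac{1-q^d}{1-q^{d+\gamma_{i-1}}},\qquad
p(i\to i-1)=\frac{q^d(1-q^{\gamma_{i-1}})}{1-q^{d+\gamma_{i-1}}}.
\]
These two probabilities sum to $1$.

Row $i$ has $\min(A_i,c_i)$ balls. Call the outcome $j=i$ a success. For the $s$-th ball,
after $r'$ successes, $d=\max(A_i,c_i)-r'$ and $d+\gamma_{i-1}=B_i-s+1$. By Lemma
\ref{lem:urn} and the symmetry of $H$, the numbers $r_i$ of successes are independent with
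laws $H_{B_i}(\cdot\mid A_i,c_i)$. Successes add boxes to row $i+1$ and failures to row $i$.
This gives \eqref{MProw}.

\subsection{Column insertion at $t=\infty$}

Replace $(q,t)$ by $(q^{-1},t^{-1})$, and let $t\to0$ with $0<q<1$. The weight $\pi$ becomes
$\xi(\bx)\prod_sx_s/(x_s+\dots+x_k)$, evaluated at the inverted parameters. So the input balls
go first, followed by rows $n,n-1,\dots,1$.

For $i\ge1$ the inversion multiplies $p(i\to j)$ by $y_j/\hat z_i$. It turns $p(0\to j)$ into
$\prod_{l\ge1}(1-y_j/z_l)/\prod_{l\ne j}(1-y_j/y_l)$. The limits are
\begin{gather*}
p(0\to j)=(1-q^{\gamma_j})\prod_{l>j}q^{\gamma_l},\qquad
p(i\to i-1)=\frac{1-q^{\gamma_{i-1}}}{1-q^{d+\gamma_{i-1}}},\\
p(i\to j)=\bigl(1-p(i\to i-1)\bigr)(1-q^{\gamma_j})\prod_{j<l<i-1}q^{\gamma_l},\qquad j<i-1.
\end{gather*}
For each $i$ they sum to $1$. In words, a ball of row $i$ first tries to land in row $i$ of
$\kappa$. If it fails, it becomes a \emph{traveller} and visits rows $i-1,i-2,\dots$ in turn.
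Input balls are travellers starting from row $n+1$. A traveller lands in row $i$ with
probability $1-q^\gamma$, where $\gamma=\mu_{i-1}-\kappa_i$ is the current gap of that row.

Fix a row $i\ge2$, and write $A,c,B$ for $A_i,c_i,B_i$. Let $\mathsf T_a$ be the kernel that
lowers $\gamma$ by one with weight $a(1-q^\gamma)$ and keeps it with the complementary weight.
Since $\mathsf T_a=1+a(\mathsf T_1-1)$, all these kernels commute. A traveller acts by
$\mathsf T_1$, and the first $e$ balls of row $i$ act by
$\mathsf Y_e=\prod_{s=1}^e\mathsf T_{1/(1-q^{B-s+1})}$. Note that
$\delta_B\mathsf Y_e=\delta_{B-e}$. If $M$ travellers reach row $i$, its final gap $\gamma'$
therefore has the law
\begin{equation}\label{gap}
\delta_{B-\max(A,c)}\,\mathsf T_1^M\,\mathsf Y_{\min(A,c)}
=\delta_B\,\mathsf Y_A\mathsf Y_c\,\mathsf T_1^M.
\end{equation}
Then $M+A+c-B+\gamma'$ travellers move on. In row $1$ all remaining balls land.

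The column rule of \cite[\S6.4]{MP} also treats the rows from last to first. It starts from
the gap $B-A$ and lowers the current gap $\gamma$ three times:
\begin{itemize}
\item by a voluntary jump $x$ with law $\beta^x(\beta;q)_{\gamma-x}\binom\gamma x_q$, after
which $\beta$ (initially $\al a_j$) is replaced by $\beta q^{\gamma-x}$;
\item by a push with law $H_B(\cdot\mid\gamma,c)$;
\item by a push with law $H_\infty(\cdot\mid\gamma,M_2)$ from a fund of size $M_2$ (initially
$0$). The fund then gains $c$ and loses both pushes.
\end{itemize}
Row $1$ receives $c_1$, the whole fund, and a last voluntary jump. The input $m$ is the sum of
the voluntary jumps.

By Lemma \ref{lem:urn}, the two pushes are $\mathsf Y_c$ and $\mathsf T_1^{M_2}$. For the
voluntary jumps, note that
\[
\frac{(\beta;q)_\infty\,\beta^{x+M'}}{(q;q)_{x+M'}}H_\infty(x\mid\gamma,x+M')
=\beta^x(\beta;q)_{\gamma-x}\binom\gamma x_q\cdot
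\frac{(\beta q^{\gamma-x};q)_\infty(\beta q^{\gamma-x})^{M'}}{(q;q)_{M'}}.
\]
So these jumps are the landings of $m$ travellers, where $m$ has the input law at $t=0$.
Suppose $M_1$ of them reach row $i$. The final gap then has the law
$\delta_{B-A}\mathsf T_1^{M_1}\mathsf Y_c\mathsf T_1^{M_2}$, which is \eqref{gap} with
$M=M_1+M_2$. The total passed on to the next row is again $M+A+c-B+\gamma'$. Hence the two
rules coincide, and (3) is proved.

\subsection{The Hall--Littlewood boundary}

The rule at $q=\infty$ can be prescribed without disturbing the other degenerations.

\begin{proposition}\label{prop:HL}
Let $\mathsf V[\tau]$ be a local rule for the parameters $(0,\tau)$, with entries rational in
$\tau$ and nonnegative for $0<\tau<1$. Then there is a local rule $\widetilde\U$ with rational
entries, nonnegative on $(0,1)^2\cup(1,\infty)^2$, which has the same limits as $\U$ when
$t\to0$ or $t\to\infty$, and tends to $\mathsf V[t^{-1}]$ when $q\to\infty$. It is symmetric
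in $\la,\rho$ if $\mathsf V$ is.
\end{proposition}

\begin{proof}
Normalize $w$ and $\bar w$ to have total mass $1$. By Lemma \ref{lem:free} and \eqref{xipos},
they are then symmetric in $\la,\rho$, invariant under inverting $(q,t)$, and have positive
limits on the boundary. Let $\Gamma[q,t]$ and $\Gamma'[\tau]$ be the joint laws of the input
and output under $\U$ and $\mathsf V$. The laws $\Gamma'[\tau]$ and
$\Gamma[\infty,\tau^{-1}]$ have the same marginals. On both regions the functions
\[
\tau=\frac{qt}{1+qt^2},\qquad \eta=\frac{qt}{1+qt+t^2}
\]
take values in $(0,1)$. Define, entry by entry,
\[
K=\Gamma[q,t]+\eta\,\bigl(\Gamma'[\tau]-\Gamma[\infty,\tau^{-1}]\bigr),\qquad
\delta=\frac1{1+q}+(1+q)\bigl(K-\Gamma'[\tau]\bigr)^2,\qquad
K^-=\frac{2\eta\delta}{\eta+\delta}.
\]
The matrix $K$ has marginals $w,\bar w$. Also $K\ge-\eta$ and
$K\ge-|K-\Gamma'[\tau]|\ge-\delta$. Since $K^-\ge\min(\eta,\delta)$, we get $K^+=K+K^-\ge0$.
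Let $\widetilde\U$ be the matrix given by Lemma \ref{lem:reject}.

If $t\to0$ or $t\to\infty$, then $\eta\to0$ and $K-\Gamma\to0$. If $q\to\infty$, then
$\eta\to1$, $\tau\to t^{-1}$ and $K-\Gamma'[\tau]=O(q^{-1})$, so $\delta\to0$. In each case
$K^-\le2\min(\eta,\delta)\to0$. Hence $\widetilde\U$ has the same limit as $K/w$.
\end{proof}

The Hall--Littlewood RSK of \cite{BM} is a symmetric rule that satisfies these hypotheses.
Apply the proposition to it for all $(\la,\rho,k)$ except $\la=\rho$, $k=1$. In that case keep
$\U$, which already has the required limit by \cite{AF}. The result is a single nonnegative
rational rule which extends $q\mathrm{RS}t$ and specializes to the rule of \cite{BM} and to
both rules of \cite{MP}, as was asked in \cite{FS}.

\begin{thebibliography}{99}

\bibitem{AF} F. Aigner and G. Frieden, \emph{$q\mathrm{RS}t$: A probabilistic
Robinson--Schensted correspondence for Macdonald polynomials}, Int. Math. Res. Not. 2022,
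no.~17, 13505--13568. Extended abstract: arXiv:2104.13846.

\bibitem{BC} A. Borodin and I. Corwin, \emph{Macdonald processes}, Probab. Theory Related
Fields 158 (2014), 225--400.

\bibitem{BP} A. Borodin and L. Petrov, \emph{Nearest neighbor Markov dynamics on Macdonald
processes}, Adv. Math. 300 (2016), 71--155.

\bibitem{BM} A. Bufetov and K. Matveev, \emph{Hall--Littlewood RSK field}, Selecta Math. 24
(2018), 4839--4884.

\bibitem{BuP} A. Bufetov and L. Petrov, \emph{Yang--Baxter field for spin Hall--Littlewood
symmetric functions}, Forum Math. Sigma 7 (2019), e39.

\bibitem{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida, \emph{A
commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys.
50 (2009), 095215.

\bibitem{FT} B. Feigin and A. Tsymbaliuk, \emph{Bethe subalgebras of
$U_q(\widehat{\mathfrak{gl}}_n)$ via shuffle algebras}, Selecta Math. 22 (2016), 979--1011.

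\bibitem{Fomin} S. Fomin, \emph{Schur operators and Knuth correspondences}, J. Combin. Theory
Ser. A 72 (1995), 277--292.

\bibitem{FS} G. Frieden and F. Schreier-Aigner, \emph{$qt\mathrm{RSK}^*$: A probabilistic dual
RSK correspondence for Macdonald polynomials}, arXiv:2403.16243.

\bibitem{GM} A. Garsia and S. Milne, \emph{A Rogers--Ramanujan bijection}, J. Combin. Theory
Ser. A 31 (1981), 289--339.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{MP} K. Matveev and L. Petrov, \emph{$q$-randomized Robinson--Schensted--Knuth
correspondences and random polymers}, Ann. Inst. Henri Poincar\'e D 4 (2017), 1--123.
arXiv:1504.00666.

\bibitem{Neg} A. Negu\c{t}, \emph{Quantum toroidal and shuffle algebras}, Adv. Math. 372
(2020), 107288.

\bibitem{OP} N. O'Connell and Y. Pei, \emph{A $q$-weighted version of the Robinson--Schensted
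algorithm}, Electron. J. Probab. 18 (2013), no.~95.

\bibitem{Pei} Y. Pei, \emph{A $q$-Robinson--Schensted--Knuth algorithm and a $q$-polymer},
Electron. J. Combin. 24 (2017), no.~4.

\bibitem{Petrov} L. Petrov, \emph{From Yang--Baxter to Robinson--Schensted--Knuth},
arXiv:2609.18502.

\bibitem{Rui} S. Ruijsenaars, \emph{Complete integrability of relativistic Calogero--Moser
systems and elliptic function identities}, Comm. Math. Phys. 110 (1987), 191--213.

\bibitem{SV} F. Schreier-Aigner and J. Valencia-Porras, \emph{Equivalence of a $(q,t)$-RSK and
a $(q,t)$-Bender--Knuth involution}, arXiv:2612.11946.

\end{thebibliography}

\end{document}
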